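\documentclass[12pt]{extarticle}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{url}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{\bf On the Integers Not of the Form $ak^2+b$ with $0\leq b<k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent We prove that, for large $x$, at most $x^{1-\eta}$ integers up to $x$ are not of the form $ak^2+b$ with $a\geq 1$, $k\geq 2$ and $0\leq b<k$, where $\eta=\exp(-18\sqrt{\log\log x})$. This improves the sieve bound $O(x/\log x)$, but stops short of the fixed power saving conjectured by Erd\H{o}s. We also settle his question of when almost all integers are of the form $am^2+b$, with $m$ in a given set and $0\leq b<f(m)$. For $f(m)<m^2$, this happens exactly when $\sum f(m)/m^2$ diverges.
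\end{abstract}

\section{Introduction}

Call a positive integer $n$ \emph{exceptional} if it has no representation
\begin{equation}\label{rep}
n=ak^2+b,\qquad a\geq 1,\quad k\geq 2,\quad 0\leq b<k,
\end{equation}
in integers, and let $E(x)$ count the exceptional integers up to $x$. Such representations were considered by Erd\H{o}s \cite{erdos} in 1979; see also Problem 676 in Bloom's collection \cite{bloom}. He observed that sieving with prime values of $k$ bounds $E(x)$ by $x$ divided by a power of $\log x$. He reported a computer search of Selfridge and Wagstaff which suggests that there are infinitely many exceptional integers, and he conjectured that $E(x)<x^c$ for some constant $c<1$.

A routine upper bound sieve gives $E(x)\ll x/\log x$, and we know of no better estimate in the literature. Our main result is the following.

\begin{thm}\label{main}
For all sufficiently large $x$ we have
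$$E(x)\leq x^{1-\eta(x)},\qquad\text{where}\quad \eta(x)=\exp\big(-18\sqrt{\log\log x}\,\big).$$
In particular, $E(x)\ll_\epsilon x\exp(-(\log x)^{1-\epsilon})$ for every $\epsilon>0$.
\end{thm}

As $\eta(x)$ tends to zero, this does not prove the conjecture. Nor do we decide whether there are infinitely many exceptional integers.

Erd\H{o}s also asked for conditions on a set $A$ and a function $f$ under which all large integers, or almost all integers, can be written as
\begin{equation}\label{genrep}
n=am^2+b,\qquad a\geq 1,\quad m\in A,\quad 0\leq b<f(m).
\end{equation}
We give a complete answer for almost all integers. If $f(m)\geq m^2$ for some $m$, then every large integer has a representation, so we leave this case aside.

\begin{thm}\label{criterion}
Let $A$ be a set of integers greater than $1$, and for each $m\in A$ let $f(m)$ be an integer with $1\leq f(m)<m^2$. The integers of the form \eqref{genrep} have density $1$ if and only if
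$$\sum_{m\in A}\frac{f(m)}{m^2}=\infty.$$
If the series converges, the integers not of this form have positive lower density.
\end{thm}

We now describe the proof of Theorem \ref{main}. Each range $K\leq k<2K$ supplies a bounded number of representations on average. To come near a power saving, we need to use almost $\log x$ such ranges together. The usual method would take a moment, of order almost $\log x$, of the number of representations. However, counting in residue classes evaluates a moment of order $h$ only when $K^{2h}$ is smaller than $x$.

We therefore use moments of low order in a different way. For a fixed $K$, we start from a non-negative quadratic statistic which equals $1$ near every exceptional integer, but whose mean is less than $1$. We average it over a longer interval, subtract its expected value, square the result, and repeat. Each step doubles the degree, but it multiplies the logarithm of the number of terms averaged by a much larger factor. After about $\sqrt{\log\log x}$ steps we reach a statistic which is large only on a very sparse set. If there were many exceptional integers, most of them would avoid this set. An entropy inequality then carries this information back through the steps, and it contradicts the choice of the first statistic.

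Splitting the entropy of a set among scales is a standard device; see Hochman and Shmerkin \cite{hs}, and Tao \cite{tao} for a related argument in number theory. Letting the degree of independence grow from one step to the next recalls the hash functions of Celis, Reingold, Segev and Wieder \cite{crsw}. Theorem \ref{criterion} is a second moment argument. As in the work of Duffin and Schaeffer \cite{ds} and Schmidt \cite{schmidt} on rational approximation, we first discard the representations that are far from being reduced.

\section{Theorem \ref{main} for dyadic intervals}

\subsection{The parameters}

Let $N$ be a large integer, and let $\cE$ be the set of exceptional integers in $[2^N,2^{N+1})$. All intervals are sets of integers, and all implied constants are absolute. Let $J$ be the largest integer with $2^{(J+1)(J+5)}\leq N$, and put $r=2^{J+1}$. Then
\begin{equation}\label{rN}
r^{J+5}\leq N<32\,r^{J+7},\qquad r\leq \exp\big(\sqrt{\log 2\cdot\log N}\,\big).
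\end{equation}
Both $J$ and $r$ tend to infinity with $N$, and we assume throughout that they are sufficiently large. Set
$$z=2^{r^5},\qquad L=2^{r^J},\qquad S=r^{J+3}.$$
We fix an integer $s$ with $S\leq s<2S$ and write $K=2^s$. Only at the very end will we average over $s$. Note that
\begin{equation}\label{sizes}
z^r\leq K,\qquad L\leq K^{1/r^3},\qquad K^{4r}\leq 2^N.
\end{equation}

Call a positive integer \emph{rough} if it has no prime factor $p\leq z$. A rough integer $q$ has at most $(\log_2q)/r^5$ prime factors, counted with multiplicity. Its number of divisors therefore satisfies
\begin{equation}\label{tau}
\tau(q)\leq q^{1/r^5}.
\end{equation}
Let $\cK$ be the set of rough integers in $[2K,4K)$. By the fundamental lemma of the sieve \cite[Theorem 2.5]{hr} and Mertens' theorem, there is an absolute constant $u_0$ such that any interval of length $y\geq z^{u_0}$ contains $\gg y/\log z$ rough integers. Thus
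\begin{equation}\label{Ksize}
|\cK|\gg K/r^5.
\end{equation}

A \emph{cell} is an interval $C_i=[iK,(i+1)K)$. For an integer $m$ and a cell $I$ we define
$$w(m)=\#\{k\in\cK: k^2\mid m\},\qquad X(I)=\sum_{m\in I}w(m-K).$$
Suppose that $I$ contains some $n\in\cE$. For $m\in I$ we have $m-K>0$ and $0<n-(m-K)<2K$. If $m-K$ were divisible by $k^2$ with $k\in\cK$, then $n$ would have a representation \eqref{rep}. Hence
\begin{equation}\label{vanish}
X(I)=0\quad\text{for every cell $I$ that meets $\cE$.}
\end{equation}

\subsection{An independent model}

Let $\xi,\xi_0,\xi_1,\ldots$ be independent random residues, each uniform modulo $\prod_{k\in\cK}k^2$. We will compare the values of $X$ on neighbouring cells with the independent, identically distributed variables
$$Y_i=\sum_{b\in C_i}w(\xi_b)\qquad(0\leq i<L).$$
We write $Y$ for $Y_0$.

\begin{lemma}\label{moments}
We have $\Ex Y\gg r^{-5}$, and $\Ex Y^h\leq(5r^2)^h$ for $1\leq h\leq r$.
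\end{lemma}

\begin{proof}
The first claim follows from \eqref{Ksize}, since $\Ex Y=K\sum_{k\in\cK}k^{-2}$. For the second, we start from
$$\Ex\, w(\xi)^h=\sum_{k_1,\ldots,k_h\in\cK}\frac1{q^2},\qquad q=\lcm(k_1,\ldots,k_h).$$
Put $v_l=q/k_l$ and $v=\lcm(v_1,\ldots,v_h)$. The $k_l$ are determined by $q$ and the $v_l$. Since $v_l<2v_1$ for every $l$, we have $v\leq(2v_1)^r$. Also, $q$ is a multiple of $v$ lying in $[2Kv_1,4Kv_1)$. For fixed $v_1,\ldots,v_h$, the sum of $q^{-2}$ is therefore at most
$$\frac{4Kv_1}{v}\cdot\frac1{4K^2v_1^2}\leq\frac{2}{Kv^{1+1/r}}.$$
The integer $v$ is rough, so by \eqref{tau} it arises from at most $\tau(v)^r\leq v^{1/(2r)}$ tuples $(v_1,\ldots,v_h)$. Consequently
$$K\,\Ex\, w(\xi)^h\leq 2\zeta\Big(1+\frac1{2r}\Big)\leq 5r\qquad(1\leq h\leq r).$$
Now expand $Y^h$ as a sum over $b_1,\ldots,b_h\in C_0$, and group the terms according to which of the $b_l$ are equal. There are at most $r^h$ groups, and by independence each has expectation at most $(5r)^h$.
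\end{proof}

\begin{lemma}\label{compare}
Let $1\leq h\leq r$ and $0\leq i_1,\ldots,i_h<L$. As $n$ runs over the multiples of $KL$ in $[2^N,2^{N+1})$, the mean of
$$X(n+C_{i_1})\cdots X(n+C_{i_h})$$
differs from $\Ex(Y_{i_1}\cdots Y_{i_h})$ by at most $1/L$.
\end{lemma}

\begin{proof}
By a \emph{tuple} we mean a sequence of pairs $(b_1,k_1),\ldots,(b_h,k_h)$ with $b_l\in C_{i_l}$ and $k_l\in\cK$. To each tuple we attach the probabilities
$$P=\Pb\big(k_l^2\mid \xi+b_l\text{ for all }l\big),\qquad P^*=\Pb\big(k_l^2\mid \xi_{b_l}\text{ for all }l\big).$$
Then $\Ex(Y_{i_1}\cdots Y_{i_h})=\sum P^*$, where the sum is over all tuples.

The conditions $k_l^2\mid n-K+b_l$ are either inconsistent or define one residue class to an odd modulus. As $KL$ is a power of $2$, the proportion of our $n$ that satisfy them differs from $P$ by at most $KL/2^N$. There are at most $(2K^2)^r$ tuples. By \eqref{sizes}, the mean in the statement is therefore $\sum P+O(1/K)$. It remains to compare $\sum P$ with $\sum P^*$.

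We first bound both sums, taking one pair at a time. Fix the first $l-1$ pairs, suppose that their conditions are consistent, and put $Q=\lcm(k_1,\ldots,k_{l-1})$. By \eqref{tau} we have $\tau(Q)\leq T$, where $T=(4K)^{1/r^4}$.

In the case of $P$, the earlier conditions fix $\xi$ modulo $Q^2$. Let $g=\gcd(k_l,Q)$. The conditional probability that $k_l^2\mid\xi+b_l$ is $g^2/k_l^2$ if $b_l$ lies in a certain class modulo $g^2$, and is zero otherwise. The sum of these probabilities over the pairs $(b_l,k_l)$ with a given $g$ is at most
\begin{equation}\label{step}
\frac{4K}{g}\Big(\frac K{g^2}+1\Big)\frac{g^2}{4K^2}=\frac1g+\frac gK.
\end{equation}
Since $g<4K$, the sum over all pairs $(b_l,k_l)$ is at most $5T$.

In the case of $P^*$, the pairs for which $b_l$ is different from all of $b_1,\ldots,b_{l-1}$ contribute at most $K\sum_{k\in\cK}k^{-2}\leq1$. If $b_l$ takes one of the earlier values, then $\xi_{b_l}$ has been conditioned to be divisible by $Q'^2$, for some $Q'\mid Q$. The sum over $k_l$ is then at most $\sum g/K\leq 4T$, where $g$ runs over the divisors of $Q'$ below $4K$.

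In both cases, then, summing over one pair multiplies the total by at most $5rT$. It follows that both $\sum P$ and $\sum P^*$ are at most
$$U=(5rT)^r\leq K^{2/r^3}.$$

Now let $G=K^{1/(4r^2)}$. Call a tuple \emph{linked} if there are indices $l,l'$ with $b_l\neq b_{l'}$ and $\gcd(k_l,k_{l'})>G$. There are at most $r^2$ choices for these indices. For each choice, we relabel so that they are $1$ and $2$, and improve the bound for the second step above. In the case of $P$, the square of $g=\gcd(k_1,k_2)$ must divide the non-zero integer $b_1-b_2$. Hence $G<g\leq\sqrt{KL}$, and by \eqref{step} the second step contributes at most
$$T\big(1/G+\sqrt{L/K}\,\big)\leq 2T/G.$$
In the case of $P^*$, it contributes at most
$$\sum_{\substack{g\mid k_1\\ g>G}}\frac{4K}{g}\cdot\frac{K}{4K^2}\leq \frac TG.$$
The linked tuples therefore contribute at most $r^2U/G$ to each of the two sums.

For the other tuples, fix $k_1,\ldots,k_h$ and the partition of $\{1,\ldots,h\}$ that records which of the $b_l$ are equal. These data alone determine whether a tuple is linked. Let $q_1,\ldots,q_u$ be the least common multiples of the $k_l$ over the parts, and let $\beta_1,\ldots,\beta_u$ be the corresponding distinct values of the $b_l$. Each $\beta_\nu$ lies in a prescribed cell. As the tuple is not linked,
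$$g_\nu=\gcd\big(q_\nu,\lcm(q_1,\ldots,q_{\nu-1})\big)\leq G^{r^2}=K^{1/4}.$$
Suppose that $\beta_1,\ldots,\beta_{\nu-1}$ have been chosen consistently. In the case of $P$, there are $K/g_\nu^2+O(r)$ consistent choices of $\beta_\nu$, each with conditional probability $g_\nu^2/q_\nu^2$. In the case of $P^*$, there are $K+O(r)$ choices, each with conditional probability $1/q_\nu^2$. So the sums of $P$ and of $P^*$ over $\beta_1,\ldots,\beta_u$ are both
$$\big(1+O(r^2K^{-1/2})\big)\prod_{\nu=1}^u\frac K{q_\nu^2}.$$
The contributions of the tuples that are not linked thus differ by $O(r^2UK^{-1/2})$.

Altogether the error is $O(r^2U/G)=O(r^2K^{2/r^3-1/(4r^2)})$. For large $r$ this is at most $K^{-1/r^3}\leq1/L$.
\end{proof}

\subsection{A chain of variances}

Put $\Delta_0=0$, and $\Delta_j=r^j$ for $1\leq j\leq J$. We define polynomials $F_j$ in $2^{\Delta_j}$ variables, together with the constants
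$$c_j=\Ex F_j(Y_0,Y_1,\ldots,Y_{2^{\Delta_j}-1}).$$
We begin with
$$F_0(y)=(1-\lambda y)^2,\qquad \lambda=\Ex Y/\Ex Y^2.$$
Here $0<\lambda\leq1$, because $Y$ takes non-negative integer values. For $j\geq1$, divide the $2^{\Delta_j}$ variables into $M_j=2^{\Delta_j-\Delta_{j-1}}$ consecutive blocks $\mathbf y_1,\ldots,\mathbf y_{M_j}$ of equal size, and set
$$F_j=\bigg(\frac1{M_j}\sum_{i=1}^{M_j}F_{j-1}(\mathbf y_i)-c_{j-1}\bigg)^2.$$
Each $F_j$ is non-negative and has degree $2^{j+1}\leq r$.

An \emph{interval of level $j$} is a dyadic subinterval of $[2^N,2^{N+1})$ of length $2^{s+\Delta_j}$. For such an interval $I$, we let $F_j(I)$ be the value of $F_j$ at the numbers $X(C)$, where $C$ runs in order over the cells of $I$.

\begin{lemma}\label{variances}
We have $c_0\leq1-2r^{-15}$, and $c_j\leq2^{-\Delta_j/2}$ for $1\leq j\leq J$. The mean of $F_J(I)$ over the intervals of level $J$ is at most $2\cdot2^{-\Delta_J/2}$.
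\end{lemma}

\begin{proof}
By Lemma \ref{moments}, $1-c_0=(\Ex Y)^2/\Ex Y^2\gg r^{-14}$. This gives the first claim.

Write $\|F\|$ for the sum of the absolute values of the coefficients of $F$. We prove the bound for $c_j$ by induction, along with the inequality
$$\|F_j\|+2\leq6^{2^j},$$
which holds for $j=0$. Let $j\geq1$. Since $0\leq c_{j-1}\leq1$, we have
$$\|F_j\|+2\leq(\|F_{j-1}\|+1)^2+2\leq(\|F_{j-1}\|+2)^2\leq6^{2^j}.$$
The polynomial $F_{j-1}^2$ has degree $2^{j+1}\leq r$. Applying H\"older's inequality and Lemma \ref{moments} to each of its monomials gives
$$\Ex F_{j-1}(Y_0,Y_1,\ldots)^2\leq6^{2^j}(5r^2)^{2^{j+1}}\leq(15r^2)^{2^{j+1}}\leq2^{\Delta_j/4}.$$
Now $c_j$ is the variance of the average of $M_j$ independent copies of $F_{j-1}(Y_0,Y_1,\ldots)$. As $M_j\geq2^{3\Delta_j/4}$, we obtain $c_j\leq2^{-\Delta_j/2}$.

Finally, $F_J$ has $L$ variables and degree $r$. Applying Lemma \ref{compare} to each monomial, we see that the mean of $F_J(I)$ exceeds $c_J$ by at most
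$$\|F_J\|/L\leq6^{r/2}2^{-\Delta_J}\leq2^{-\Delta_J/2},$$
as required.
\end{proof}

For $j\geq1$, call an interval $I$ of level $j$ \emph{regular} if $F_j(I)\leq2^{-\Delta_j/4}$, and \emph{irregular} otherwise.

\begin{lemma}\label{regular}
The following statements hold.
\begin{enumerate}
\item[(a)] The proportion of intervals of level $J$ that are irregular is at most $2^{-\Delta_J/5}$.
\item[(b)] Let $1\leq j<J$. Within a regular interval of level $j+1$, the proportion of intervals of level $j$ that are irregular is at most $2^{-\Delta_j/5}$.
\item[(c)] Within a regular interval of level $1$, the proportion of cells that meet $\cE$ is at most $1-r^{-15}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{variances} and Markov's inequality, since $2\cdot2^{-\Delta_j/4}\leq2^{-\Delta_j/5}$ for all $j\geq1$.

Within a regular interval of level $j+1$, the mean of $F_j$ over the intervals of level $j$ is at most $c_j+2^{-\Delta_{j+1}/8}$. For $j\geq1$ this is at most $2\cdot2^{-\Delta_j/2}$, and (b) follows in the same way as (a). For $j=0$ it is at most
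$$1-2r^{-15}+2^{-r/8}\leq1-r^{-15}.$$
This proves (c), because $F_0$ is non-negative and, by \eqref{vanish}, equals $1$ on each cell that meets $\cE$.
\end{proof}

\subsection{The entropy of the exceptional set}

We may suppose that $\cE$ is not empty. Write $|\cE|=2^{N-D}$, so that our aim is a lower bound for $D$. For the rest of this section, probabilities and expectations refer to an integer $n$ chosen uniformly from $\cE$.

For an integer $0\leq t\leq N$, let $I_t$ be the dyadic interval of length $2^t$ that contains $n$, and let $\rho_t=|\cE\cap I_t|/2^t$. For $t\leq t'$ put
$$D(t,t')=\Ex\log_2(\rho_t/\rho_{t'}).$$
These quantities do not depend on $s$. The next lemma is a form of Gibbs' inequality.

\begin{lemma}\label{gibbs}
Let $\phi$ be a non-negative function on the dyadic intervals of length $2^t$, positive on those that meet $\cE$. For a dyadic interval $I$ of length $2^{t'}$, let $\overline\phi(I)$ be the mean of $\phi$ over all its dyadic subintervals of length $2^t$. Then
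$$\Ex\log_2\phi(I_t)\leq D(t,t')+\Ex\log_2\overline\phi(I_{t'}).$$
\end{lemma}

\begin{proof}
Given $I_{t'}$, each possible value of $I_t$ has probability $2^{t-t'}\rho_t/\rho_{t'}$. The conditional expectation of $\phi(I_t)\rho_{t'}/\rho_t$ is therefore at most $\overline\phi(I_{t'})$. Apply Jensen's inequality to the logarithm, and then average over $I_{t'}$.
\end{proof}

Taking $\phi=1$ shows that $D(t,t')\geq0$. Moreover, $D(t,t')$ is the sum of $D(u-1,u)$ over $t<u\leq t'$, and $D(0,N)=D$. Counting how often each $u$ occurs, we obtain
\begin{equation}\label{average}
\sum_{S\leq s<2S}D(s+\Delta_j,s+\Delta_{j+1})\leq r^{j+1}D\qquad(0\leq j<J).
\end{equation}

Return to our fixed value of $s$. For $1\leq j\leq J$, let $p_j$ be the probability that the interval of level $j$ containing $n$ is irregular. Lemma \ref{regular}(a) gives
\begin{equation}\label{top}
p_J\leq2^{D-\Delta_J/5}.
\end{equation}

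Next, let $1\leq j<J$. Take $\phi=2^{\Delta_j/5}$ on the irregular intervals of level $j$ that lie in regular intervals of level $j+1$, and take $\phi=1$ on all other intervals of level $j$. By Lemma \ref{regular}(b), we have $\overline\phi\leq2$ on every interval of level $j+1$. The larger value of $\phi$ occurs with probability at least $p_j-p_{j+1}$, so Lemma \ref{gibbs} yields
\begin{equation}\label{middle}
p_j-p_{j+1}\leq\frac5{r^j}\big(D(s+\Delta_j,s+\Delta_{j+1})+1\big).
\end{equation}

Lastly, let $\phi$ be the indicator function of the cells that meet $\cE$. Then $\overline\phi\leq1$ on every interval of level $1$, and by Lemma \ref{regular}(c) we have $\log_2\overline\phi\leq-r^{-15}$ on the regular ones. Lemma \ref{gibbs} now gives
\begin{equation}\label{bottom}
1-p_1\leq r^{15}D(s,s+\Delta_1).
\end{equation}

\subsection{Collecting terms}

Add \eqref{top}, \eqref{bottom} and the inequalities \eqref{middle} for $1\leq j<J$. The left-hand sides sum to $1$, and so
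$$1\leq r^{15}D(s,s+\Delta_1)+\sum_{j=1}^{J-1}\frac{5D(s+\Delta_j,s+\Delta_{j+1})}{r^j}+\frac{10}r+2^{D-r^J/5}.$$
This holds for every integer $s$ with $S\leq s<2S$. Averaging over $s$ and using \eqref{average}, we find that
$$1\leq\frac{(r^{16}+5Jr)D}{r^{J+3}}+\frac{10}r+2^{D-r^J/5}.$$
If $D\leq r^{J-14}$, then the right-hand side is $O(1/r)$, which is impossible for large $N$. By \eqref{rN} and the inequality $21\sqrt{\log2}<17.5$, we conclude that
$$D>r^{J-14}>\frac N{32r^{21}}\geq N\exp\big(-17.5\sqrt{\log N}\,\big)$$
for all large $N$.

Now let $x$ be large, and apply this to each $N$ with $\sqrt x/2<2^N\leq x$. These $N$ satisfy $\frac12\log x\leq N\leq2\log x$, and hence $D\geq4\eta(x)\log x$ whenever $\cE$ is not empty. Summing over $N$ gives
$$E(x)\leq\sqrt x+2x^{1-2\eta(x)}\leq x^{1-\eta(x)},$$
since $\eta(x)\to0$ and $x^{\eta(x)}\to\infty$. This proves Theorem \ref{main}.

\section{Theorem \ref{criterion} for general moduli}

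\subsection{Case 1}

Suppose first that the series converges. Choose a positive integer $M$ such that
$$\sum_{\substack{m\in A\\ m>M}}\frac{f(m)}{m^2}\leq\frac12.$$
Put $W=(M!)^2$, and consider the positive integers $n\leq x$ with $n\equiv-1\pmod W$. None of them has a representation \eqref{genrep} with $m\leq M$, because the least non-negative residue of $n$ modulo $m^2$ is $m^2-1\geq f(m)$.

Any other representation has $M<m\leq\sqrt x$. Fix such an $m\in A$ and let $g=\gcd(W,m^2)$. Then $g\mid b+1$, which leaves at most $f(m)/g$ values of $b$. Each of these confines $n$ to one class modulo $Wm^2/g$. The number of our $n$ that have a representation is therefore at most
$$\sum_{\substack{m\in A\\ M<m\leq\sqrt x}}\frac{f(m)}g\Big(\frac{gx}{Wm^2}+1\Big)\leq\frac x{2W}+\sum_{\substack{m\in A\\ m\leq\sqrt x}}f(m).$$
The last sum is $o(x)$ by Kronecker's lemma. Hence the integers with no representation have lower density at least $1/(2W)$.

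\subsection{Case 2}

Suppose now that the series diverges. Fix an integer $H\geq2$ and a non-empty finite set $A'\subset A$, and put $\Psi=\sum_{m\in A'}f(m)/m^2$. Let $B_m$ be the set of integers $am^2$, where $a\geq1$ is not divisible by $d^2$ for any $d>H$. Since $\sum_{d>H}d^{-2}<1/H$, this set has lower density at least $(1-1/H)/m^2$.

Let $Z(n)$ count the pairs $(m,b)$ with $m\in A'$, $0\leq b<f(m)$ and $n-b\in B_m$. Every $n$ with $Z(n)>0$ is of the form \eqref{genrep}, and
\begin{equation}\label{first}
\sum_{n\leq x}Z(n)\geq(1-1/H)\Psi x-o(x).
\end{equation}
To bound the sum of $Z(n)^2$, we consider two pairs $(m,b)$ and $(m',b')$ counted by the same $Z(n)$.

If $b=b'$, then $B_m$ and $B_{m'}$ have a common element. Writing $\lcm(m,m')=md=m'd'$, we must then have $d,d'\leq H$. So each $m$ allows at most $H^2$ values of $m'$, and these terms contribute at most $H^2\Psi x+o(x)$.

For the terms with $b\neq b'$, fix $m$ and $m'$, and let $g=\gcd(m,m')$. By symmetry we may assume that $f(m')\leq f(m)$. We must have $b\equiv b'\pmod{g^2}$. The class of $b'$ has fewer than $f(m)/g^2+1$ members in $[0,f(m))$, and one of them is $b'$ itself. There are thus at most $f(m)f(m')/g^2$ choices of $(b,b')$, and each confines $n$ to one class modulo $(mm'/g)^2$. Summing over $m$ and $m'$, we see that these terms contribute at most $\Psi^2x+o(x)$. Therefore
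\begin{equation}\label{second}
\sum_{n\leq x}Z(n)^2\leq(\Psi^2+H^2\Psi)x+o(x).
\end{equation}

By \eqref{first}, \eqref{second} and the Cauchy--Schwarz inequality, the integers of the form \eqref{genrep} have lower density at least
$$\frac{(1-1/H)^2}{1+H^2/\Psi}.$$
We can make $\Psi$ arbitrarily large by enlarging $A'$, and then let $H\to\infty$. This completes the proof of Theorem \ref{criterion}.

\begin{thebibliography}{9}

\bibitem{bloom}
T.~F. Bloom.
\newblock Erd\H{o}s Problems, Problem 676.
\newblock \url{https://www.erdosproblems.com/676}.

\bibitem{crsw}
L.~E. Celis, O.~Reingold, G.~Segev, and U.~Wieder.
\newblock Balls and bins: smaller hash families and faster evaluation.
\newblock {\em SIAM J. Comput.}, 42:1030--1050, 2013.

\bibitem{ds}
R.~J. Duffin and A.~C. Schaeffer.
\newblock Khintchine's problem in metric Diophantine approximation.
\newblock {\em Duke Math. J.}, 8:243--255, 1941.

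\bibitem{erdos}
P.~Erd\H{o}s.
\newblock Some unconventional problems in number theory.
\newblock {\em Math. Mag.}, 52:67--70, 1979.

\bibitem{hr}
H.~Halberstam and H.-E. Richert.
\newblock {\em Sieve Methods}.
\newblock Academic Press, London, 1974.

\bibitem{hs}
M.~Hochman and P.~Shmerkin.
\newblock Local entropy averages and projections of fractal measures.
\newblock {\em Ann. of Math. (2)}, 175:1001--1059, 2012.

\bibitem{schmidt}
W.~M. Schmidt.
\newblock A metrical theorem in Diophantine approximation.
\newblock {\em Canad. J. Math.}, 12:619--631, 1960.

\bibitem{tao}
T.~Tao.
\newblock The logarithmically averaged Chowla and Elliott conjectures for two-point correlations.
\newblock {\em Forum Math. Pi}, 4:e8, 2016.

\end{thebibliography}

\end{document}
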